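\documentclass[10pt,oneside]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title[Partial trace inequalities for large rank]{Sharp Partial Trace Inequalities for Matrices of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

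\begin{abstract}
Let $C$ be a matrix of rank at most $r$ on a tensor product of $n$ Hilbert spaces. Costa Rico conjectured that $\sum_S (-1/r)^{|S|}\|\Tr_S C\|^2 \geq 0$, where $S$ runs through all sets of tensor factors. Equivalently, the $n$th tensor power of the map $X \mapsto \Tr(X)I - X/r$ should be $r$-positive. We prove this for every $n$ and all $r \geq 400n$, in arbitrary local dimensions, and we determine the cases of equality.
\end{abstract}

\maketitle

\section{Introduction}

The maps $\Lambda_t(X) = \Tr(X)I - tX$ on $d\times d$ matrices go back to \cite{Ch} and \cite{To2}, where they serve to separate the different degrees of positivity. For $r \leq d$, the map $\Lambda_t$ is $r$-positive if and only if $t \leq 1/r$. In contrast to complete positivity, $r$-positivity is in general destroyed by taking tensor powers, and it is hard to decide when it survives, see e.g.~\cite{MRW}.

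For the maps $\Lambda_t$ this question also belongs to entanglement theory. The power $\Lambda_t^{\otimes n}$ is $r$-positive exactly if $n$ copies of the Werner state with parameter $t$ cannot be filtered locally into a state which has a nonpositive partial transpose and is $r$-dimensional on one side. For $r=2$ this says that the state is undistillable from $n$ copies. According to a conjecture of \cite{DSSTT} and \cite{DCLB}, this is so for all $n$ as soon as $t \leq 1/2$.

Costa Rico~\cite{CR} translated the problem into an inequality between the norms of the partial traces of a matrix of rank two, and conjectured the corresponding inequality for every rank $r$. In terms of maps, the conjecture says that the threshold $t = 1/r$ does not move under tensor powers.

For $n=r=2$ the conjecture was proved in \cite{FGP}, \cite{SC}, \cite{BGH} and \cite{FHPV}. The last of these papers covers $n=2$ and all $r$. For $r=2$, proofs for $n \leq 5$ are announced in \cite{Tom}. For an arbitrary number of factors there are results below the conjectured threshold, again for $r=2$. A dimension-free bound that decays with $n$ is given in \cite{QGWG} and \cite{BGH}, and Faisal~\cite{Fa} has recently found a bound which is independent of $n$. We know of no pair $(n,r)$ with $n \geq 6$, $r \geq 2$, or with $n, r \geq 3$, for which the exact threshold had been determined in all dimensions.

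Our aim is to determine it for all pairs with $r \geq 400n$ (Theorem~\ref{thm:main}). Thus for each number of factors the conjecture is true with at most finitely many exceptional ranks, whatever the local dimensions are. We do not obtain the full conjecture. In particular, the case $r=2$ with arbitrary $n$ remains open.

The article is arranged as follows. Section~\ref{sec:basics} fixes the notation, recalls the equivalent forms of the problem and reduces it to a single value of the parameters.

Section~\ref{sec:marginals} contains the main tool. A sum of positive operators which overlap only in one $r$-dimensional tensor factor is not much larger than its largest term (Proposition~\ref{prop:star}). The reason is that transposing the common factor reverses products of such operators, so that a product of any length costs only one factor $r$.

The theorem is stated in Section~\ref{sec:large}. There we also prove it for those matrices whose range is not close to a subspace of a single tensor factor. The remaining matrices include all cases of equality, so that no absolute error can be tolerated. They are treated in Section~\ref{sec:concentrated}, where all errors are bounded by the defect in the inequality for one factor.

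In Section~\ref{sec:small} we record what the method gives for the other pairs $(n,r)$ and why it stops there. The numerical estimates are collected in Appendix~\ref{app:numbers}. No attempt has been made to optimize the constant $400$.

\section{Preliminaries} \label{sec:basics}

Consider finite dimensional complex Hilbert spaces $V_1,\dots,V_n$ and put $H = V_1\otimes\dots\otimes V_n$. For $S \subseteq [n] = \{1,\dots,n\}$ let $H_S$ be the product of the $V_j$ with $j \in S$, and let $\Tr_S$ be the partial trace over $H_S$. Inner products are linear in the second variable. We write $\|\cdot\|$ for the Euclidean and the Hilbert--Schmidt norm, and $\|\cdot\|_\infty$ for the operator norm.

\begin{definition}
For $\bt = (t_1,\dots,t_n) \in \RR^n$ and $C \in \End(H)$ we put
\[ q_{\bt}(C) = \sum_{S \subseteq [n]} \Big(\prod_{j\in S} (-t_j)\Big) \|\Tr_S C\|^2 . \]
We say that $q_{\bt}$ is {\it $r$-positive} if $q_{\bt}(C) \geq 0$ for all $C$ of rank at most $r$. If all $t_j$ are equal to $1/r$, we simply write $q$.
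\end{definition}

The conjecture of \cite{CR} asserts that $q_{\bt}$ is $r$-positive whenever $t_j = \pm t$ with $0 \leq t \leq 1/r$.

\begin{remark} \label{rem:enlarge}
If we enlarge the spaces $V_j$ and extend $C$ by zero, neither $q_{\bt}(C)$ nor the rank of $C$ changes. In proving $r$-positivity we may therefore assume that $\dim V_j \geq r$ for all $j$.
\end{remark}

Let $R = \CC^r$. We identify a linear map $A: R \to H$ with the vector $\sum_i e_i\otimes Ae_i$ of $R\otimes H$. The matrices of rank at most $r$ are the products $AB^*$ of two such maps.

\begin{definition}
An operator $X$ on $R\otimes H$ is said to be {\it supported on $S$ with weight $\nu$} if $X = X_0\otimes I$, where $X_0$ is a positive semidefinite operator on $R\otimes H_S$ with $\Tr_S X_0 \leq \nu I_R$. The {\it marginals} of a map $A:R\to H$ are the operators
\[ \rho_S(A) = \Tr_{[n]\setminus S}\big(|A\rangle\langle A|\big)\otimes I \]
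on $R\otimes H$, where $I$ is the identity of $H_{[n]\setminus S}$.
\end{definition}

\begin{lemma} \label{lemm:marginal}
The marginal $\rho_S(A)$ is supported on $S$ with weight $\|A\|_\infty^2$, and $\|\rho_S(A)\|_\infty \leq \|A\|^2$. For every $B:R\to H$ one has
\begin{equation} \label{eqn:marginal}
\|\Tr_S(AB^*)\|^2 = \langle B, \rho_S(A) B\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The partial trace of $|A\rangle\langle A|$ over all of $H$ is the transpose of $A^*A$, and its full trace is $\|A\|^2$. This gives the first two claims. Let $i$, $s$ and $x,y$ label orthonormal bases of $R$, $H_S$ and $H_{[n]\setminus S}$. The $(x,y)$ entry of $\Tr_S(AB^*)$ is $\sum_{i,s} A_{isx}\overline{B_{isy}}$. Hence both sides of~\eqref{eqn:marginal} are equal to
\[ \sum_{i,s,i',s',y} \overline{B_{isy}}\,\Big(\sum_x A_{isx}\overline{A_{i's'x}}\Big) B_{i's'y}. \qedhere \]
\end{proof}

The following equivalences are known, cf.~\cite{CR}. Recall that a linear map $\Phi$ between matrix algebras is called $r$-positive if $\id_{\End(R)}\otimes\Phi$ is positive. We denote by $F_j$ the flip on $V_j\otimes V_j$. For $|t_j| \leq 1$ and $\dim V_j \geq 2$, the operator $I - t_jF_j$ is a positive multiple of a Werner state.

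\begin{prop} \label{prop:equivalent}
The following statements are equivalent.
\begin{itemize}
\item[(a)] The form $q_{\bt}$ is $r$-positive.
\item[(b)] The map $\Lambda_{t_1}\otimes\dots\otimes\Lambda_{t_n}$ is $r$-positive.
\item[(c)] Let $\omega = \bigotimes_j (I - t_jF_j)$, regarded as an operator on $H\otimes H$. For every linear map $K: H \to R$, the partial transpose of $(K\otimes I)\,\omega\,(K\otimes I)^*$ is positive semidefinite.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Phi$ be the map in (b). Then $\id\otimes\Phi$ sends $|A\rangle\langle A|$ to $\sum_S \prod_{j\in S}(-t_j)\,\rho_S(A)$. By~\eqref{eqn:marginal}, the expectation of this operator in the vector $B$ is $q_{\bt}(AB^*)$. So (a) and (b) are equivalent.

The transpose of $\omega$ in the second factor is $\bigotimes_j (I - t_j|\Omega_j\rangle\langle\Omega_j|)$, where $\Omega_j = \sum_a e_a\otimes e_a \in V_j \otimes V_j$. Its expectation in the vector with coefficient matrix $C$ is $q_{\bt}(C)$. This vector lies in the range of some $K^*\otimes I$ if and only if $C$ has rank at most $r$. So (a) and (c) are equivalent.
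\end{proof}

\begin{lemma} \label{lemm:vertices}
Assume that $q$ is $r$-positive on all tensor products of at most $n$ spaces. Then $q_{\bt}$ is $r$-positive for all $\bt \in [-1,1/r]^n$.
\end{lemma}

\begin{proof}
Since $q_{\bt}(C)$ is affine in each $t_j$, we can assume that $t_j \in \{-1,1/r\}$ for all $j$. Suppose that $t_j=-1$. Let $g$ be a standard complex Gaussian vector in $V_j$ and put $C_g = (g^*\otimes I)C(g\otimes I)$. This is a matrix of rank at most $r$ on the other $n-1$ factors. The identity $\mathbb{E}\,\bar g_a g_b g_c \bar g_d = \delta_{ab}\delta_{cd} + \delta_{ac}\delta_{bd}$ gives
\[ \mathbb{E}\,\|\Tr_S C_g\|^2 = \|\Tr_S C\|^2 + \|\Tr_{S\cup\{j\}} C\|^2 \qquad (j \notin S). \]
Hence $q_{\bt}(C) = \mathbb{E}\, q_{\bt'}(C_g)$, where $\bt'$ arises from $\bt$ by omitting $t_j$. In this way all entries $-1$ can be removed.
\end{proof}

\section{Sums of marginals} \label{sec:marginals}

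If $A$ is an isometry, each of the $n$ marginals $\rho_{\{j\}}(A)$ can have norm as large as $r$. We shall see that for $r \gg n$ their sum cannot be much larger than that. For an operator $X = \sum_{i,k} e_ie_k^*\otimes X_{ik}$ on $R\otimes H$ we denote by
\[ X^\tau = \sum_{i,k} e_ke_i^*\otimes X_{ik} \]
its transpose in the factor $R$. The first two parts of the next lemma are standard; for (a) see~\cite{To1}.

\begin{lemma} \label{lemm:transpose} $\quad$
\begin{itemize}
\item[(a)] For every $X$ one has $\|X^\tau\|_\infty \leq r\|X\|_\infty$.
\item[(b)] If $X$ is supported on some set with weight $\nu$, then $\|X^\tau\|_\infty \leq \nu$.
\item[(c)] If $X_1,\dots,X_\ell$ are supported on pairwise disjoint sets, each with weight $\nu$, then
\[ \|X_1X_2\cdots X_\ell\|_\infty \leq r\,\nu^\ell . \]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Split the block matrix $X^\tau$ into its $r$ cyclic diagonals. The norm of each of them is the largest norm of its blocks, which is at most $\|X\|_\infty$.

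(b) It suffices to show that $\pm X_0^\tau \leq (\Tr_S X_0)^T\otimes I$ for every positive semidefinite $X_0$ on $R\otimes H_S$. By linearity we can take $X_0 = |v\rangle\langle v|$ with $v = \sum_i e_i\otimes v_i$. Given $y = \sum_i e_i\otimes y_i$, put $w = \sum_i v_i\otimes y_i$, and let $F$ be the flip on $H_S\otimes H_S$. Then
\[ \langle y, X_0^\tau y\rangle = \sum_{i,k}\langle y_k,v_i\rangle\langle v_k,y_i\rangle = \langle w,Fw\rangle, \]
whereas $\langle y, ((\Tr_S X_0)^T\otimes I)y\rangle = \sum_{i,k}\langle v_k,v_i\rangle\langle y_k,y_i\rangle = \|w\|^2$.

(c) The blocks of different $X_j$ commute with each other. Therefore
\[ X_1X_2\cdots X_\ell = \big(X_\ell^\tau\cdots X_2^\tau X_1^\tau\big)^\tau , \]
and the claim follows from (a) and (b).
\end{proof}

\begin{prop} \label{prop:star}
Let $\rho_1,\dots,\rho_m$ be supported on pairwise disjoint sets, each with weight $\nu$, and let $\|\rho_j\|_\infty \leq \mu$ for all $j$. Then
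\[ \|\rho_1+\dots+\rho_m\|_\infty \leq \mu + \nu\big(m + \sqrt{rm}\big). \]
\end{prop}

\begin{proof}
Let $\lambda$ be the largest eigenvalue of the sum and $v$ a corresponding eigenvector. We can assume that $\lambda > \mu$. The vectors $v_j = \rho_jv$ add up to $\lambda v \neq 0$, and so $\lambda v_j = \rho_j\sum_i v_i$. This can be rewritten as
\begin{equation} \label{eqn:scattering}
v_j = X_j\sum_{i\neq j} v_i, \qquad X_j = (\lambda - \rho_j)^{-1}\rho_j .
\end{equation}
We have $0 \leq X_j \leq \rho_j/(\lambda-\mu)$. Hence $X_j$ is supported on the same set as $\rho_j$, with weight
\[ x = \frac{\nu}{\lambda-\mu}. \]

Choose $j_1$ such that $\|v_{j_1}\|$ is maximal. We insert~\eqref{eqn:scattering} into itself repeatedly, but stop as soon as an index occurs for the second time. Explicitly, if $j_1,\dots,j_\ell$ are distinct, then
\[ v_{j_\ell} = X_{j_\ell}(v_{j_1}+\dots+v_{j_{\ell-1}}) + \sum_{j_{\ell+1}\notin\{j_1,\dots,j_\ell\}} X_{j_\ell}v_{j_{\ell+1}}, \]
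and only the second sum is expanded further. The process ends at $\ell = m$ and yields
\[ v_{j_1} = \sum_{\ell=2}^m\ \sum_{j_2,\dots,j_\ell} X_{j_1}X_{j_2}\cdots X_{j_\ell}\,(v_{j_1}+\dots+v_{j_{\ell-1}}), \]
where $j_1,\dots,j_\ell$ are distinct in each term. The inner sum has at most $m^{\ell-1}$ terms, and Lemma~\ref{lemm:transpose}(c) applies to all of them. Taking norms and dividing by $\|v_{j_1}\|$, we get
\[ 1 \leq r\sum_{\ell=2}^m (\ell-1)\,m^{\ell-1}x^\ell . \]
If $mx<1$, the right hand side is at most $rmx^2/(1-mx)^2$, so that $1 - mx \leq x\sqrt{rm}$. The last inequality is trivially true if $mx \geq 1$. It says that $\lambda-\mu \leq \nu(m+\sqrt{rm})$.
\end{proof}

\begin{remark}
Equations of the form~\eqref{eqn:scattering} are familiar from multiple scattering theory~\cite{Wa}. If every $\rho_j$ is $r$ times the projection onto a maximally entangled vector, then $\mu = r$, $\nu=1$, and the norm of the sum is $r+m-1$. This is the optimal cloning bound, see~\cite{KKR}. What matters for us is that Proposition~\ref{prop:star} holds for arbitrary $\rho_j$, and that $\mu$ enters with the coefficient one.
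\end{remark}

\begin{corollary} \label{cor:level}
Let $A,B:R\to H$ and $1 \leq k \leq n$. Put $\mu_k = \max_{|S|=k}\|\rho_S(A)\|_\infty$, so that $\mu_k \leq \|A\|^2$. Then
\[ \sum_{|S|=k}\|\Tr_S(AB^*)\|^2 \leq \frac{n^{k-1}}{(k-1)!}\Big(\mu_k + \big(n+\sqrt{rn}\big)\|A\|_\infty^2\Big)\|B\|^2 . \]
\end{corollary}

\begin{proof}
Let $m = \lfloor n/k\rfloor$ and choose $m$ pairwise disjoint $k$-subsets of $[n]$ uniformly at random. By Lemma~\ref{lemm:marginal} and Proposition~\ref{prop:star}, the sum over the chosen sets is at most $(\mu_k + (n+\sqrt{rn})\|A\|_\infty^2)\|B\|^2$. A given $k$-subset is chosen with probability $m/\binom{n}{k}$. Since $m \geq (n-k+1)/k$, we have
\[ \frac1m\binom{n}{k} \leq \binom{n}{k-1} \leq \frac{n^{k-1}}{(k-1)!}, \]
and it remains to take the expectation.
\end{proof}

\section{The inequality for large rank} \label{sec:large}

For $n=1$, the matrices of rank at most $r$ on which $q$ vanishes are the multiples of orthogonal projections of rank $r$. They give rise to zeros for every $n$. Namely, let $\mathcal{Z}$ be the set of all matrices
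\[ P\otimes\alpha\beta^*, \]
where $P$ is an orthogonal projection of rank $r$ in one of the spaces $V_j$, and $\alpha,\beta$ are arbitrary vectors in the product of the other spaces. These matrices have rank at most $r$. They satisfy $q=0$, because the terms for $S$ and $S\cup\{j\}$ cancel. We claim that for large $r$ the form $q$ is positive on all other matrices of rank at most $r$.

\begin{theorem} \label{thm:main}
Let $n \geq 1$ and $r \geq 400n$.
\begin{itemize}
\item[(a)] For all spaces $V_1,\dots,V_n$ and all $\bt\in[-1,1/r]^n$, the form $q_{\bt}$ is $r$-positive.
\item[(b)] Assume that $\dim V_j \geq r$ for all $j$. Then every $C \in \End(H)$ of rank at most $r$ satisfies
\[ \sum_{S\subseteq[n]}\Big(-\frac1r\Big)^{|S|}\|\Tr_S C\|^2 \ \geq\ \frac{1}{150}\dist(C,\mathcal{Z})^2, \]
where the distance refers to the Hilbert--Schmidt norm. In particular, the left hand side vanishes if and only if $C\in\mathcal{Z}$.
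\end{itemize}
\end{theorem}

\begin{corollary}
Let $d \geq r \geq 400n$ and $0 \leq t \leq 1$. The $n$th tensor power of the map $\Lambda_t$ on $d\times d$ matrices is $r$-positive if and only if $t \leq 1/r$. Likewise, $n$ copies of the Werner state with parameter $t$ can be filtered into a state on $\CC^r\otimes(\CC^d)^{\otimes n}$ with nonpositive partial transpose if and only if $t>1/r$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:equivalent} and Theorem~\ref{thm:main} we only need a counterexample for $t>1/r$. Let $P$ be a projection of rank $r$ and $C = P\otimes(e_1e_2^*)^{\otimes(n-1)}$. Then $q_{(t,\dots,t)}(C) = r(1-rt)<0$.
\end{proof}

Part (a) of the theorem follows from part (b), by Remark~\ref{rem:enlarge} and Lemma~\ref{lemm:vertices}. The last sentence of (b) follows from the inequality, since $\mathcal{Z}$ is closed. The inequality itself is the content of Lemmas~\ref{lemm:spread} and~\ref{lemm:concentrated} below.

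For their proofs we fix the following notation. We assume that $\dim V_j \geq r \geq 400n$ and put
\[ \theta = \frac{n}{r}, \qquad \eta = \theta+\sqrt{\theta}, \qquad \varepsilon = e^\theta-1 . \]
By homogeneity we can take $\|C\|=1$. Choose an isometry $A:R\to H$ whose range contains that of $C$. Then $C=AB^*$ with $B = C^*A$ and $\|B\|=1$. Since $\|A\|^2=r$, there is a number $\delta\in[0,1]$ with
\begin{equation} \label{eqn:delta}
\max_j\|\rho_{\{j\}}(A)\|_\infty = r(1-\delta).
\end{equation}
After renumbering the factors, the maximum is attained for $j=1$. We say that $A$ is {\it spread} if $\delta\geq 0.06$, and {\it concentrated} otherwise.

\begin{lemma} \label{lemm:spread}
If $A$ is spread, then $q(C) \geq \frac{1}{150}\dist(C,\mathcal{Z})^2$.
\end{lemma}

\begin{proof}
We drop the terms of $q(C)$ with $|S|$ even and positive, and we apply Corollary~\ref{cor:level} to those with $|S|$ odd. Here $\|A\|_\infty=1$, $\mu_1 = r(1-\delta)$ and $\mu_k\leq r$. This gives
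\begin{align*}
q(C) &\geq 1 - (1-\delta+\eta) - (1+\eta)\sum_{k=3,5,\dots}\frac{\theta^{k-1}}{(k-1)!} \\
 &= \delta-\eta-(1+\eta)(\cosh\theta-1).
\end{align*}
By~\eqref{eqn:num1} this is at least $1/150$. On the other hand $\dist(C,\mathcal{Z}) \leq 1$, since $0\in\mathcal{Z}$.
\end{proof}

\section{Concentrated isometries} \label{sec:concentrated}

Throughout this section $A$ is concentrated. Let $H' = V_2\otimes\dots\otimes V_n$. For a matrix $Y$ on the product of $V_1$ with any of the other factors, we put
\[ p(Y) = \|Y\|^2 - \frac1r\|\Tr_{\{1\}}Y\|^2 . \]
Grouping the sets $S$ and $S\cup\{1\}$ together, we have
\begin{equation} \label{eqn:grouping}
q(C) = p(C) + \sum_{\emptyset\neq S\subseteq\{2,\dots,n\}}\Big(-\frac1r\Big)^{|S|}p(\Tr_SC).
\end{equation}
We abbreviate the first term by $\Delta = p(C)$. Our first task is to show that $\Delta$ controls the distance of $A$ and $B$ from maps of product form. For $J:R\to V_1$ and $\alpha\in H'$, we denote by $J\otimes\alpha$ the map $u \mapsto Ju\otimes\alpha$ from $R$ to $H$.

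\begin{lemma} \label{lemm:decomposition}
One has $\Delta\geq\delta$. Moreover, there are an isometry $J:R\to V_1$ and vectors $\alpha,\beta\in H'$ with $\|\alpha\|=1$ and $\|\beta\|^2\leq 1/r$, such that
\[ A = J\otimes\alpha + A', \qquad B = J\otimes\beta+B' \]
with
\[ \|A'\|^2\leq 2r\delta, \qquad \|A'\|_\infty^2\leq 2, \qquad \|B'\|^2\leq\tfrac94\,\Delta . \]
In particular, $\|\beta\|\,\|A'\|\leq\sqrt{2\Delta}$.
\end{lemma}

\begin{proof}
Consider the Schmidt decomposition of $A$ as a vector of $(R\otimes V_1)\otimes H'$. By~\eqref{eqn:delta} its leading term is $M\otimes\alpha$, where $\|\alpha\|=1$ and
\[ M = (I\otimes\alpha^*)A: R\to V_1, \qquad \|M\|^2 = r(1-\delta). \]
The map $M$ is a contraction. As $\dim V_1\geq r$, it has a polar decomposition $M = J|M|$ with an isometry $J$, and
\begin{equation} \label{eqn:overlap}
\langle J,M\rangle = \Tr|M| \geq \Tr|M|^2 = r(1-\delta).
\end{equation}
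Put $A' = A - J\otimes\alpha$. From $(J\otimes\alpha)^*A = J^*M = |M|$ we get $A'^*A' = 2(I-|M|)$. This proves both estimates for $A'$.

Let $B''$ be the component of $B$ orthogonal to the subspace $M\otimes H'$ of $R\otimes H$. The operator $\rho_{\{1\}}(A)/r$ equals $1-\delta$ on this subspace. It is at most $\delta$ on the orthogonal complement, since the remaining squared Schmidt coefficients add up to $r\delta$. So~\eqref{eqn:marginal} gives
\begin{equation} \label{eqn:defect}
\Delta = 1 - \frac1r\langle B,\rho_{\{1\}}(A)B\rangle \geq \delta+(1-2\delta)\|B''\|^2 \geq \delta.
\end{equation}

Finally, let $J\otimes\beta$ be the orthogonal projection of $B$ onto $J\otimes H'$. Then $r\|\beta\|^2\leq\|B\|^2=1$. By~\eqref{eqn:overlap}, the squared cosine of the angle between $M$ and $J$ is at least $1-\delta$. Hence the vector $B-B''$, which lies in $M\otimes H'$ and has norm at most one, has distance at most $\sqrt\delta$ from $J\otimes H'$. It follows that $\|B'\|\leq\sqrt\delta+\|B''\|$. By the Cauchy--Schwarz inequality, \eqref{eqn:defect} and~\eqref{eqn:num2},
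\[ \|B'\|^2\leq\Big(1+\frac{1}{1-2\delta}\Big)\Delta\leq\tfrac94\,\Delta . \qedhere \]
\end{proof}

With $P=JJ^*$ we can now write $C = P\otimes\alpha\beta^* + D$, where $D=D_1+D_2$ and
\[ D_1 = A'(J\otimes\beta)^* + (J\otimes\alpha)B'^*, \qquad D_2 = A'B'^* . \]
Let $\mathcal{T}$ be the set of all subsets of $[n]$ of odd cardinality, except for $\{1\}$. We define a seminorm on $\End(H)$ by
\[ N(Y)^2 = \sum_{T\in\mathcal{T}} r^{-|T|}\|\Tr_TY\|^2 . \]

\begin{lemma} \label{lemm:expansion}
One has $q(C)\geq(1-5\varepsilon)\Delta - N(D)^2$.
\end{lemma}

\begin{proof}
Fix a nonempty $S\subseteq\{2,\dots,n\}$. Put $\gamma=\Tr_S(\alpha\beta^*)$ and $Y=\Tr_SD$, so that $\Tr_SC = P\otimes\gamma+Y$. Since $\Tr P=r$, we have
\begin{align*}
\|P\otimes\gamma+Y\|^2 &= r\|\gamma\|^2+2\re\Tr\big((P\otimes\gamma^*)Y\big)+\|Y\|^2,\\
\tfrac1r\|r\gamma+\Tr_{\{1\}}Y\|^2 &= r\|\gamma\|^2+2\re\Tr\big((I\otimes\gamma^*)Y\big)+\tfrac1r\|\Tr_{\{1\}}Y\|^2 .
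\end{align*}
Taking the difference, we obtain
\[ p(\Tr_SC) = p(\Tr_SD) - 2\re\Tr(GD), \qquad G = (I-P)\otimes\gamma^*\otimes I_{H_S}. \]
Now $(I-P)J=0$ implies $(J\otimes\beta)^*G=0$ and $G(J\otimes\alpha)=0$. Therefore $\Tr(GD_1)=0$. Furthermore $\|G\|_\infty\leq\|\gamma\|_\infty\leq\|\beta\|$, because partial traces do not increase the trace norm. By Lemma~\ref{lemm:decomposition},
\[ 2|\Tr(GD)| = 2|\Tr(GA'B'^*)| \leq 2\|\beta\|\,\|A'\|\,\|B'\|\leq 3\sqrt2\,\Delta\leq 5\Delta . \]

Let $T$ be that one of the sets $S$ and $S\cup\{1\}$ which has odd cardinality. The expression $(-1/r)^{|S|}p(\Tr_SD)$ consists of a nonnegative term and the term $-r^{-|T|}\|\Tr_TD\|^2$. Hence
\[ \Big(-\frac1r\Big)^{|S|}p(\Tr_SC)\geq -r^{-|T|}\|\Tr_TD\|^2 - 5r^{-|S|}\Delta . \]
The assignment $S\mapsto T$ is a bijection onto $\mathcal{T}$, and
\begin{equation} \label{eqn:epsilon}
\sum_{\emptyset\neq S\subseteq\{2,\dots,n\}} r^{-|S|} = \Big(1+\frac1r\Big)^{n-1}-1\leq\varepsilon .
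\end{equation}
The claim now follows from~\eqref{eqn:grouping}.
\end{proof}

The part $D_1$ can be estimated term by term. For $D_2$ this would lose a factor $n$, and we use the results of Section~\ref{sec:marginals} for a second time.

\begin{lemma} \label{lemm:seminorm}
One has $N(D_1)^2\leq 9\varepsilon\Delta$ and $N(D_2)^2\leq\frac92(\delta+\eta)\cosh(\theta)\,\Delta$.
\end{lemma}

\begin{proof}
Let $T\in\mathcal{T}$ and $S=T\setminus\{1\}$. For $\xi\in H'$, the marginal $\rho_T(J\otimes\xi)$ is, up to an identity factor, the tensor product of a partial trace of $\xi\xi^*$ with $I_R$ if $1\notin T$, and with $|J\rangle\langle J|$ if $1\in T$. In both cases
\[ r^{-|T|}\|\rho_T(J\otimes\xi)\|_\infty\leq r^{-|S|}\|\xi\|^2 . \]
We apply~\eqref{eqn:marginal} to the second summand of $D_1$ and to the adjoint of the first one. Together with Lemma~\ref{lemm:decomposition} this gives
\[ r^{-|T|}\|\Tr_TD_1\|^2\leq r^{-|S|}\big(\|\beta\|\,\|A'\|+\|B'\|\big)^2\leq r^{-|S|}\big(\sqrt2+\tfrac32\big)^2\Delta\leq 9r^{-|S|}\Delta . \]
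The first claim follows by~\eqref{eqn:epsilon}.

For the second claim we apply Corollary~\ref{cor:level} to $A'$ and $B'$ and sum over all odd $k$. We get
\[ N(D_2)^2\leq\cosh(\theta)\Big(\frac{\|A'\|^2}{r}+\eta\|A'\|_\infty^2\Big)\|B'\|^2\leq\cosh(\theta)\,(2\delta+2\eta)\cdot\tfrac94\,\Delta . \qedhere \]
\end{proof}

\begin{lemma} \label{lemm:concentrated}
If $A$ is concentrated, then $q(C) \geq \frac15\Delta\geq\frac{1}{150}\dist(C,\mathcal{Z})^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemm:seminorm} and~\eqref{eqn:num3},
\[ N(D)\leq N(D_1)+N(D_2)\leq(0.16+0.72)\sqrt\Delta . \]
So Lemma~\ref{lemm:expansion} and~\eqref{eqn:num4} show that $q(C)\geq\Delta/5$. Since $P\otimes\alpha\beta^*$ belongs to $\mathcal{Z}$, we also have
\[ \dist(C,\mathcal{Z})\leq\|D\|\leq\|\beta\|\,\|A'\|+\|B'\|+\|A'\|_\infty\|B'\|\leq\big(\tfrac32+\tfrac52\sqrt2\big)\sqrt\Delta\leq\sqrt{30\Delta}. \qedhere \]
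\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Small ranks} \label{sec:small}

For $r<400n$ we cannot determine the threshold. The estimates of Section~\ref{sec:marginals} still give a bound which does not depend on the local dimensions.

\begin{prop} \label{prop:all}
Let $n,r\geq 1$ and $t\geq 0$. If
\[ t\cosh(nt)\big(r+n+\sqrt{rn}\big)\leq 1, \]
then $\Lambda_t^{\otimes n}$ is $r$-positive in every dimension.
\end{prop}

\begin{proof}
By Remark~\ref{rem:enlarge} we can write $C=AB^*$ with an isometry $A$. By Corollary~\ref{cor:level}, the sum of $t^{|S|}\|\Tr_SC\|^2$ over the sets of odd cardinality is at most $t\cosh(nt)(r+n+\sqrt{rn})\|C\|^2$. So it is dominated by the term for $S=\emptyset$.
\end{proof}

Thus the threshold is at least of order $1/(r+n)$. By comparison, applying the inequality $\|\Tr_SC\|^2\leq r\|C\|^2$ to each term separately only gives the order $1/(rn)$. The next two examples show that our proof cannot be extended to all pairs $(n,r)$ by improving constants.

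\begin{example}
Let $C$ be the projection onto a unit product vector. Then all partial traces of $C$ have norm one and $q(C)=(1-1/r)^n$. For large $r$ and fixed $n/r$, the terms with $|S|$ odd add up to about $-\sinh(n/r)$. So once $n$ is as large as $r$, the terms of even order, which we dropped in Lemma~\ref{lemm:spread}, become indispensable.
\end{example}

\begin{example}
Let $n=r=2$ and $C=e_1e_1^*\otimes e_1e_1^*-e_2e_2^*\otimes e_2e_2^*$. Then $q(C)=2-1-1+0=0$, although $C\notin\mathcal{Z}$. Hence the description of the zeros in Theorem~\ref{thm:main}(b) is false for $r=2$. We do not know whether it holds for all $r\geq 3$.
\end{example}

\appendix

\section{Numerical estimates} \label{app:numbers}

The assumption $\theta\leq 1/400$ implies
\[ \eta\leq 0.0525, \qquad \varepsilon\leq 0.0026, \qquad \cosh\theta\leq 1+10^{-5}. \]
For $\delta\geq 0.06$ we therefore have
\begin{equation} \label{eqn:num1}
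\delta-\eta-(1+\eta)(\cosh\theta-1)\geq 0.0075-0.00002>\tfrac{1}{150}.
\end{equation}
For $\delta<0.06$ we have
\begin{equation} \label{eqn:num2}
1+\frac{1}{1-2\delta}\leq 1+\frac{1}{0.88}<\frac94
\end{equation}
and
\begin{equation} \label{eqn:num3}
9\varepsilon\leq 0.0234<0.16^2, \qquad \tfrac92(\delta+\eta)\cosh\theta\leq 0.507<0.72^2 .
\end{equation}
Finally,
\begin{equation} \label{eqn:num4}
1-5\varepsilon-0.88^2\geq 1-0.013-0.7744>\tfrac15 .
\end{equation}

\end{document}
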